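\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{main}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\newtheorem*{nota}{Notation}
\numberwithin{equation}{section}

\newcommand{\Cc}{\mathcal C}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Vc}{\mathcal V}
\newcommand{\bP}{\mathbf P}
\newcommand{\bD}{\mathbf D}
\newcommand{\bS}{\mathbf S}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\tW}{\widetilde W}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\HF}{HF}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sing}{Sing}

\title[A density theorem in arbitrary codimension]{A Chebotarev-type density theorem for subvarieties of arbitrary codimension}
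\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Z\to X$ be a finite branched Galois cover of geometrically integral projective varieties of dimension $d\ge 2$ over any field, and let $0<r<d$. We show that the dimension of the space of $r$-dimensional subvarieties of $X$ with degree at most $m$ and given decomposition class is eventually a quasi-polynomial in $m$, and we compute its leading term. This extends Holschbach's density theorem from divisors to all subvarieties of positive dimension. For divisors in linear systems, we remove his hypothesis on resolution of singularities, decide exactly when the density exists, find the second-order term, and treat big divisors.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G$ be a finite group acting faithfully on a geometrically integral projective variety $Z$ of dimension $d\ge2$ over a field $k$, and let $g:Z\to X=Z/G$ be the resulting cover. A subvariety $V$ of $X_{\bar k}$ is \emph{unramified} if $G$ acts freely on the fibre over a general point of $V$. The stabilizers of the irreducible components of $g^{-1}(V)$ then form a conjugacy class of subgroups of $G$, the \emph{decomposition class} of $V$. We ask how often a given class $\Cc$ occurs.

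For closed points over a finite field, the analogous question is answered by the Chebotarev density theorem \cite{Ser}. For divisors, Holschbach \cite{Hol} measured frequency by the dimensions of parameter spaces. Let $\bP_D\subseteq|D|$ be the locus of geometrically prime divisors, and let $\bD^\Cc_D\subseteq\bP_D$ be the locus of unramified ones with decomposition class $\Cc$. His main theorem \cite[Theorem 1]{Hol} states that
\begin{equation}\label{holschbach}
\lim_{m\to\infty}\frac{\dim\bD^\Cc_{mD_0}}{\dim\bP_{mD_0}}=\frac1{(G:\Cc)^{d-1}} .
\end{equation}
Here $k$ is perfect, $Z$ is normal and has a $G$-equivariant resolution of singularities, and $D_0$ is ample and linearly equivalent to the push-forward of an effective Cartier divisor on $Z$. He also proves a version for divisors sorted by degree \cite[Theorem 6.3]{Hol}, and shows that the numerator is eventually a quasi-polynomial when $g$ is an \'etale cover of regular varieties \cite[Theorem 6.1]{Hol}. In codimensions $2,\dots,d-1$ he shows only that every class occurs infinitely often, a fact he traces back to F.\,K.~Schmidt.

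In this paper we determine the density for subvarieties of every dimension $r$ with $0<r<d$, with no assumption on the field or on the singularities.

The proof rests on two facts about large families. First, if $r$-dimensional subvarieties of degree at most $m$ depend on at least $\varepsilon m^{r+1}$ parameters, they are divisors on $(r+1)$-dimensional varieties of bounded degree. Second, a Weil divisor with nearly the largest possible number of sections is linearly equivalent to a multiple of the hyperplane class plus an effective divisor of bounded degree. Together, these reduce the problem to comparing finitely many Hilbert polynomials.

To state the results, fix $H\in\Cc$, put $q=(G:\Cc)=(G:H)$ and $Y=Z/H$, and factor $g$ as $Z\xrightarrow{h}Y\xrightarrow{f}X$. Fix an ample Cartier divisor $D_0$ on $X$ and use it to measure degrees. In the Chow variety of $X_{\bar k}$, let $\bP_{r,m}$ be the locus of $r$-dimensional subvarieties of degree at most $m$. Let $\bD^\Cc_{r,m}$ be the locus of those that are unramified with decomposition class $\Cc$. Define positive integers
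\[
\delta_X=\min_W\ D_0^{r+1}\cdot W,\qquad
\delta_\Cc=\min_{W'}\ \frac{(g^*D_0)^{r+1}\cdot W'}{\#H}.
\]
Here $W$ runs through the $(r+1)$-dimensional subvarieties of $X_{\bar k}$, and $W'$ through the $H$-stable $(r+1)$-dimensional subvarieties of $Z_{\bar k}$ with $g(W')$ unramified. Such $W'$ exist, since by Bertini's theorem a general complete intersection in $X$ has irreducible preimage.

\begin{main}\label{main1}
Let $0<r<d$. The loci $\bP_{r,m}$ and $\bD^\Cc_{r,m}$ are locally closed. There are polynomials $Q_i\in\Q[t]$, indexed by $i\in\Z/\delta_\Cc\Z$, such that for $m\gg0$
\[
\dim\bD^\Cc_{r,m}=Q_{m\bmod\delta_\Cc}(m)=\frac{m^{r+1}}{(r+1)!\,\delta_\Cc^{\,r}}+O(m^r).
\]
The same holds for $\bP_{r,m}$ with $\delta_X$ in place of $\delta_\Cc$. In particular,
\[
\frac{\dim\bD^\Cc_{r,m}}{\dim\bP_{r,m}}=\Bigl(\frac{\delta_X}{\delta_\Cc}\Bigr)^{r}+O\Bigl(\frac1m\Bigr).
\]
\end{main}

For $r=d-1$ we have $\delta_\Cc=q\,\delta_X$, which gives Holschbach's constant. One might expect the density to be $q^{-r}$ in general. This is false for every $r\le d-2$: the density depends on the cover, and not only on $G$ and $\Cc$ (Example \ref{exdouble}).

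For linear systems we obtain the following strengthening of \eqref{holschbach}. Let $\mathfrak d$ be the discriminant divisor of $f$, so that $f_*K_Y\sim qK_X+\mathfrak d$.

\begin{main}\label{main2}
Assume that $Z$ is geometrically normal, and let $D$ be any Weil divisor on $X$. Let $m$ run through a residue class modulo $q$. If the class of $D+mD_0$ is not in $f_*\Cl(Y_{\bar k})$, then $\bD^\Cc_{D+mD_0}$ is empty. Otherwise its dimension is a polynomial in $m$ for $m\gg0$, of the form
\[
\frac1{q^{d-1}}\left(\frac{D_0^d}{d!}\,m^d+\frac{(2D-qK_X-\mathfrak d)\cdot D_0^{d-1}}{2\,(d-1)!}\,m^{d-1}\right)+O(m^{d-2}).
\]
In particular, \eqref{holschbach} holds if and only if the class of $D_0$ lies in $f_*\Cl(Y_{\bar k})$, and then
\[
\frac{\dim\bD^\Cc_{mD_0}}{\dim\bP_{mD_0}}=\frac1{q^{d-1}}\left(1-\frac{d\,\bigl((q-1)K_X+\mathfrak d\bigr)\cdot D_0^{d-1}}{2\,D_0^d}\cdot\frac1m\right)+O\Bigl(\frac1{m^2}\Bigr).
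\]
\end{main}

Over a perfect field, normal varieties are geometrically normal. So Theorem~\ref{main2} contains \cite[Theorem 1]{Hol} without the resolution hypothesis, and \cite[Theorem 6.1]{Hol} without the regularity and \'etaleness hypotheses. For the leading term, ampleness is not needed either.

\begin{main}\label{main3}
Assume that $Z$ is geometrically normal. Let $D$ be a big Weil divisor on $X$ such that $|D|$ is nonempty and has no fixed component. Then
\[
\limsup_{m\to\infty}\frac{\dim\bD^\Cc_{mD}}{\dim\bP_{mD}}=\frac1{q^{d-1}},
\]
and this is a limit along the multiples of $q$.
\end{main}

Up to replacing $D$ by a multiple, the condition on $|D|$ is necessary for some $\bP_{mD}$ to have positive dimension. Theorem \ref{numclass} is a counterpart for multiples of a numerical class of $r$-cycles.

The closest earlier work in higher codimension concerns Chow varieties without a cover. Their dimensions for projective space were computed by Eisenbud and Harris \cite{EH} for curves and by Lehmann \cite{Leh} in general. On an arbitrary variety, Lehmann proves the bound $O(m^{r+1})$, and characterizes the classes with this order of growth in terms of big divisors on $(r+1)$-dimensional varieties. The principle that the largest families consist of such divisors comes from these papers. To our knowledge, the leading constant and the quasi-polynomiality in Theorem \ref{main1} are new for general $X$ even when $G=1$. In another direction, Charles and Poonen \cite{CP} and Poonen and Slavov \cite{PS} prove quantitative Bertini irreducibility theorems for morphisms; these do not separate the decomposition classes. From \cite{Hol} we take the notion of density and the idea of producing subvarieties of class $\Cc$ by pushing forward from $Z/H$.

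\medskip
\paragraph{\textbf{Structure of this paper.}}
Section \ref{secbdd} collects facts on bounded families and fields of definition. Section \ref{secdec} constructs the parameter spaces and moves the problem to $Y$. Section \ref{secsec} proves the estimate for sections of Weil divisors. Theorems \ref{main1} and \ref{main2} are proved in Section \ref{secasy}. Section \ref{secmod} contains the proof of Theorem \ref{main3}, its counterpart for cycles, and examples.

\begin{nota}
All assertions are geometric, so from now on $k$ is algebraically closed. We fix an uncountable algebraically closed extension $\Omega$ of infinite transcendence degree over $k$. Subvarieties, divisors and cohomology are taken over $\Omega$. Subvarieties are closed and integral. Divisors are Weil divisors, except that ample divisors are Cartier. We set $\dim\emptyset=-1$.

The normalization of a variety $W$ is written $\nu:\tW\to W$. We put $A=f^*D_0$, and also write $A$ for its pull-back to $\tW$ when $W\subseteq Y$. Degrees on $Y$ and on such $\tW$ are taken with respect to $A$.
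\end{nota}

\section{Bounded Families and Fields of Definition}\label{secbdd}

\subsection{Varieties of bounded degree}
A set of sheaves on $\PP^N$ is \emph{bounded} if they are all geometric fibres of one coherent sheaf on $\PP^N\times T$, with $T$ of finite type. A bounded set has finitely many Hilbert polynomials, Serre's vanishing and generation theorems hold uniformly for it, and $h^i(\Fc(l))$ is bounded on it for each fixed $l$. The ideal sheaves of subvarieties of bounded degree form a bounded set. See \cite[Exp.~XIII]{SGA6} for these facts.

\begin{lemma}\label{bounded}
Fix integers $n\ge2$, $s$ and $b$.
\begin{enumerate}[(a)]
\item There is $e\ge1$ such that $eA$ is very ample on $\tW$ for all subvarieties $W\subseteq Y$ of degree at most $s$.
\item Consider all normal projective varieties $W$ of dimension $n$ with a very ample divisor $L$ such that $L^n\le s$, and all $\Fc=\Oc_W(B)$ with $B$ effective and $B\cdot L^{n-1}\le b$. Write $\Fc(l)=\Oc_W(B+lL)$. Only finitely many polynomials $\chi(\Fc(l))$ occur, and there is a uniform $l_0$ such that
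\[
H^i(\Fc(l))=0\quad(i>0,\ l\ge l_0),\qquad H^1(\Fc(l))=0\quad(l\le-l_0).
\]
Moreover, $\sum_{l\in\Z}h^1(\Fc(l))$ is uniformly bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Embed $Y$ by a multiple of $A$. In a family of varieties over an integral base, the normalization of the geometric generic fibre is defined over a finite extension of the function field. Over a dense open subset of the corresponding cover of the base, it spreads out to a fibrewise normalization \cite[\S9]{EGA}. By noetherian induction, the sheaves $\nu_*\Oc_{\tW}$ form a bounded set. Hence $(\nu_*\Oc_{\tW})(l)$ is globally generated for a uniform $l\ge0$, and then $\nu^*\Oc(l+1)$ is very ample.

(b) Since $h^0(L)\le s+n$, we may embed all $W$ by $L$ in one $\PP^N$. Write $B$ as a sum of at most $b$ prime divisors $B_i$, so that $\Fc=\mathcal Hom(\prod_i\mathcal I_{B_i},\Oc_W)$. Over a dense open subset of an integral base, products of ideals, $\mathcal Hom$ and $\mathcal Ext$ commute with passage to fibres, by generic flatness. By noetherian induction, the sheaves $\Fc$ and $\mathcal Ext^p(\Fc,\omega_{\PP^N})$ form bounded sets. For $l$ beyond a uniform bound, Serre duality and Serre vanishing therefore give
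\[
H^1(\Fc(-l))^\vee\cong H^0\bigl(\mathcal Ext^{N-1}(\Fc,\omega_{\PP^N})(l)\bigr).
\]
This is zero because $\Fc$ has depth at least $2$ at every closed point of $W$. The other assertions now follow from boundedness.
\end{proof}

\begin{lemma}\label{bezout}
For every $s$ there is $m_s$ with the following property. Let $W\subseteq Y$ have dimension $n$ and degree at most $s$, and let $V\subset W$ be a subvariety of dimension $n-1$ and degree greater than $m_s$. Then $W$ is the only subvariety of dimension $n$ and degree at most $s$ containing $V$, and $V\not\subseteq\Sing W$. In particular, $V=\nu_*E$ for a prime divisor $E$ on $\tW$.
\end{lemma}

\begin{proof}
We may assume that $A$ is very ample, and take $m_s=s^2$. Uniqueness follows from B\'ezout's inequality \cite[Example 12.3.1]{Ful}. Project $W$ finitely and birationally onto a hypersurface in $\PP^{n+1}$. A nonzero partial derivative of its equation is a form of degree less than $s$ that vanishes on $\Sing W$ but not on $W$. By B\'ezout's inequality again, it does not vanish on $V$.
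\end{proof}

\subsection{Counting parameters}
A \emph{field of definition} will always be an algebraically closed field between $k$ and $\Omega$, of finite transcendence degree over $k$. An effective cycle $V$ on $X$ or $Y$ has a smallest field of definition $k_V$, the algebraic closure of the field generated by its Chow coordinates. Let $t(V)$ be the transcendence degree of $k_V$ over $k$. For a nonempty constructible subset $S$, defined over $k$, of a Chow variety or a linear system,
\begin{equation}\label{dimt}
\dim S=\max\{t(V)\mid V\in S(\Omega)\}.
\end{equation}
We use \eqref{dimt} as the definition of $\dim S$ for any set $S$ of subvarieties of bounded degree.

Let $W\subseteq Y$ be a subvariety of dimension at least $2$. Since $\nu$ is finite, an effective divisor $E$ on $\tW$ is defined over a field of definition of $W$ if and only if $\nu_*E$ is. For $\beta\in\Cl(\tW)$, we say that $(W,\beta)$ is \emph{defined over} $F$ if $W$ and some divisor of class $\beta$ are.

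We shall use the classical Picard variety \cite{NS}, \cite[VI \S1, VIII \S2]{Lang}. If a normal projective variety is defined over $F$, its classes of Weil divisors algebraically equivalent to zero are the points of an abelian variety over $F$. The class given by a point $x$ contains a divisor defined over $\overline{F(x)}$. This abelian variety is dual to the Albanese variety (for rational maps), which is a quotient of the Jacobian of a generic curve section. Its dimension is thus at most the sectional genus in any projective embedding.

\begin{lemma}\label{tau}
\begin{enumerate}[(a)]
\item The pair $(W,\beta)$ has a smallest field of definition $k_{W,\beta}$, which does not change when $\beta$ is replaced by $\beta+jA$. Let $\tau(W,\beta)$ be its transcendence degree over $k$.
\item Every $E\in|\beta|$ satisfies
\[
t(\nu_*E)\le\tau(W,\beta)+h^0(\tW,\beta)-1 .
\]
Equality holds if $E$ is generic over $k_{W,\beta}$ and $W$ is the only subvariety of its dimension and degree containing $\nu_*E$.
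\item The number $\tau(W,\beta)$ is bounded in terms of $\deg W$, independently of $\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The pairs $(W,\beta)$ and $(W,\beta+jA)$ have the same fields of definition, so we may assume $|\beta|\neq\emptyset$. Let $\Lambda$ be the closure of the constructible set $\{\nu_*E\mid E\in|\beta|\}$ in the Chow variety of $Y$. Let $F$ be the smallest common field of definition of $W$ and $\Lambda$. Every field of definition of $(W,\beta)$ contains $F$. Conversely, the $F$-points are dense in $\Lambda$, so one of them is $\nu_*E$ with $E\in|\beta|$. This $E$ is defined over $F$.

(b) The projective space $|\beta|$ is defined over $F=k_{W,\beta}$. A member $E$ is defined over a larger field of definition exactly when its coordinates are. This gives the inequality. Under the uniqueness assumption, $W$ is fixed by $\Aut(\Omega/k_{\nu_*E})$. So $W$ and $E$ are defined over $k_{\nu_*E}$, and $F\subseteq k_{\nu_*E}$. For generic $E$ this extension has transcendence degree $\dim|\beta|$.

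(c) The number $t(W)$ is bounded by the dimension of a Chow variety. By specialization, $\beta$ is algebraically equivalent to a divisor defined over $k_W$. Hence $\tau(W,\beta)-t(W)$ is at most the dimension of the Picard variety of $\tW$. This is bounded, because by Lemma \ref{bounded}(a) the variety $\tW$ has an embedding of bounded degree, and so of bounded sectional genus.
\end{proof}

\section{Decomposition Classes}\label{secdec}

Let $Z^\circ\subseteq Z$ be the dense open set on which $G$ acts freely, and let $Y^\circ$ and $X^\circ$ be its images. The maps $Z^\circ\to Y^\circ\to X^\circ$ are \'etale.

\subsection{Existence of the parameter spaces}

\begin{dfn}
A subvariety $V\subseteq Y$ is \emph{inert} if it meets $Y^\circ$ and $h^{-1}(V)$ is irreducible. It is \emph{exact} if, in addition, the stabilizer of $h^{-1}(V)$ in $G$ equals $H$.
\end{dfn}

\begin{lemma}\label{exact}
\begin{enumerate}[(a)]
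\item The subvarieties of $X$ with decomposition class $\Cc$ are the images of the exact subvarieties $V\subseteq Y$. For these, $f_*V=f(V)$, $\deg f(V)=\deg V$ and $t(f(V))=t(V)$.
\item The loci $\bP_{r,m}$ and $\bP_D$ are open, and $\bD^\Cc_{r,m}$ and $\bD^\Cc_D$ are locally closed.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V'\subseteq Z$ be a subvariety meeting $Z^\circ$, with stabilizer $G'$. It has degree $\#G'$ over $g(V')$ and degree $\#(G'\cap H)$ over $h(V')$. Thus $h(V')\to g(V')$ is birational if and only if $G'\subseteq H$. The case $G'=H$ gives (a); the equality for $t$ holds because $f$ is finite.

For (b), it suffices to work in the Chow variety, since we can pull back to $|D|$. Being a prime cycle and meeting $X^\circ$ are open conditions. In the open set they define, let $\bS^H$ be the locus of subvarieties with a decomposition group contained in $H$. By the first paragraph, these are the ones that are push-forwards of effective cycles on $Z/H$. Effective cycles of bounded degree have a proper parameter space, and push-forward commutes with specialization \cite[\S20.3]{Ful}. So $\bS^H$ is closed in that open set. As in \cite{Hol}, we conclude from $\bD^\Cc_{r,m}=\bS^H\setminus\bigcup_{H'\subsetneq H}\bS^{H'}$.
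\end{proof}

By its definition, $\delta_\Cc$ is the least degree of an inert subvariety of dimension $r+1$. The minimum is the same over $k$ and over $\Omega$, by Lemma \ref{exact}(b) for the cover $Z\to Y$.

\subsection{Behaviour of divisors on inert subvarieties}

\begin{lemma}\label{ascend}
Let $V\subset W\subseteq Y$ be subvarieties. If $V$ is inert and $V\not\subseteq\Sing W$, then $W$ is inert.
\end{lemma}

\begin{proof}
As $h$ is \'etale over $Y^\circ$, the scheme $h^{-1}(W)$ is smooth at the generic point of $h^{-1}(V)$. So exactly one component $W'$ of $h^{-1}(W)$ contains $h^{-1}(V)$, and $h(W')=W$. By uniqueness $W'$ is $H$-stable, whence $h^{-1}(W)=H\cdot W'=W'$.
\end{proof}

The next lemma is a variant of \cite[Lemma 5.4]{Hol}.

\begin{lemma}\label{bertini}
Let $W\subseteq Y$ be inert of dimension $n\ge2$, and let $\beta\in\Cl(\tW)$. Assume that $|\beta|$ has no fixed component and maps $\tW$ birationally onto its image. If $E\in|\beta|$ is generic over $k_{W,\beta}$, then $\nu_*E$ is an exact subvariety.
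\end{lemma}

\begin{proof}
Choose a smooth dense open set $U\subseteq W\cap Y^\circ$, defined over $k_{W,\beta}$, on which $|\beta|$ is free and defines an immersion. Put $W'=h^{-1}(W)$ and $U'=h^{-1}(U)$; both are irreducible. As there is no fixed component, every component of $E$ meets $U$. By Bertini's theorems \cite[Th\'eor\`eme 6.3]{Jou}, $E\cap U$ is reduced, and its preimage in $U'$ is irreducible, because the image of $U'$ in projective space has dimension at least $2$. So $V=\nu_*E$ is an inert subvariety.

Let $V'=h^{-1}(V)$ and $\sigma\in G\setminus H$. We show that $\sigma V'\ne V'$. Note that $V'$ lies in no proper closed subset of $W'$ defined over $k_{W,\beta}$. If $\sigma W'\neq W'$, then $V'\not\subseteq W'\cap\sigma^{-1}W'$, and we are done. If $\sigma W'=W'$, then $V'$ meets $U''=U'\cap\sigma^{-1}U'$. For $z\in U''$, the points $h(z)$ and $h(\sigma z)$ of $U$ are distinct, so they impose two independent conditions on $|\beta|$. Hence the set of $z\in U''$ with both points on the generic member $E$ has dimension at most $n-2$. This set is $V'\cap\sigma^{-1}V'\cap U''$, so $\sigma V'\ne V'$.
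\end{proof}

For any class $\beta$, the assumptions on the linear system hold for $\beta+jA$ with $j\gg0$.

\section{Sections of Weil Divisors}\label{secsec}

\subsection{Hyperplane sections}
Let $W$ be a normal projective variety of dimension $n\ge2$, let $L$ be very ample with $L^n=\delta$, and let $\Fc=\Oc_W(\beta)$ for some $\beta\in\Cl(W)$. Choose successive general hyperplane sections
\[
W=W_n\supset W_{n-1}\supset\dots\supset W_1 .
\]
The $W_i$ are normal varieties \cite{Sei}, and the restrictions $\Fc_i=\Fc|_{W_i}$ are reflexive of rank one \cite[Corollary 1.1.14]{HL}. There are exact sequences
\begin{equation}\label{restr}
0\to\Fc_i(l-1)\to\Fc_i(l)\to\Fc_{i-1}(l)\to0 .
\end{equation}
The smooth curve $W_1$ has genus $\pi\le\delta^2$. Put
\[
\kappa(\Fc)=\chi(\Fc_1)=\beta\cdot L^{n-1}+1-\pi,
\]
and for integers $a$ and $j\ge0$ put
\[
\Phi_a(j)=\sum_{l=0}^j\binom{j-l+n-2}{n-2}(a+l\delta)=\delta\binom{j+n-1}{n}+a\binom{j+n-1}{n-1}.
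\]
By \eqref{restr}, the polynomials $\chi(\Fc(j))$ and $\Phi_{\kappa(\Fc)}(j)$ have the same $(n-1)$-st difference, namely $\kappa(\Fc)+j\delta$. So for fixed $\Fc$,
\begin{equation}\label{chiPhi}
\chi(\Fc(j))=\Phi_{\kappa(\Fc)}(j)+O(j^{n-2}).
\end{equation}
By adjunction, $2\pi-2=(K_W+(n-1)L)\cdot L^{n-1}$. Taking for $L$ a multiple of an ample divisor $A$, we obtain the expansion of the polynomial
\begin{equation}\label{RR}
\chi(W,\beta+jA)=\frac{A^n}{n!}j^n+\frac{(2\beta-K_W)\cdot A^{n-1}}{2\,(n-1)!}j^{n-1}+O(j^{n-2}).
\end{equation}

\subsection{Divisors with many sections}
The error term in \eqref{chiPhi} is not uniform in $\Fc$. We now prove a uniform upper bound for $h^0$, and show that only a bounded set of sheaves comes close to it. The slicing method is that of the Riemann--Roch type inequalities in \cite{KM} and of the boundedness theorems in \cite[Exp.~XIII]{SGA6}; compare also \cite[Theorem 4.4]{Langer}.

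\begin{prop}\label{stability}
Fix $n\ge2$, $\delta$ and $a$, and consider all $(W,L,\Fc)$ as above with $\kappa(\Fc)\le a$.
\begin{enumerate}[(a)]
\item We have $h^0(\Fc(j))\le\Phi_a(j)+O(j^{n-2})$ as $j\to\infty$, uniformly in $(W,L,\Fc)$.
\item For every $c>0$ there are $b$ and $j_0$, depending only on $n,\delta,a,c$, with the following property. If $h^0(\Fc(j))\ge\Phi_a(j)-cj^{n-2}$ for some $j\ge j_0$, then $H^0(\Fc(b))\ne0$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: the upper bound.} Put $u_l=h^0(\Fc_1(l))$, and let $l_1$ be the least integer with $H^0(\Fc_2(l_1))\neq0$. From \eqref{restr} we get $h^0(\Fc_2(j))\le\sum_{l=l_1}^ju_l$, and $h^0(\Fc_i(j))\le\sum_{l\le j}h^0(\Fc_{i-1}(l))$ for $i\ge3$. Therefore
\[
h^0(\Fc(j))\le\sum_{l=l_1}^j\binom{j-l+n-2}{n-2}u_l .
\]
A special line bundle on $W_1$ has at most $\pi$ independent sections, so $u_l\le\max(a+l\delta,\pi)$. Put $l_0=|a|+\delta^2$. Then $u_l\le a+l\delta$ for $l\ge l_0$, and $u_l\le a+l_0\delta$ for $l<l_0$. For $l\le-l_0$ the degree of $\Fc_1(l)$ is negative, so $u_l=0$. The terms with $|l|<l_0$ thus contribute $O(j^{n-2})$, both to the sum above and to $\Phi_a(j)$. Hence there is $c_0=c_0(n,\delta,a)$ such that, for $j\ge l_0$,
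\begin{equation}\label{deficit}
h^0(\Fc(j))\le\Phi_a(j)+c_0j^{n-2}-\sum_{\substack{l_0\le l\le j\\ l<l_1}}\binom{j-l+n-2}{n-2}(a+l\delta).
\end{equation}
All terms of the last sum are positive. This proves (a).

\emph{Step 2: a section on the surface.} Choose $b_2\ge l_0$ with $a+b_2\delta>(n-2)!\,(c+c_0)$. Then choose $j_0\ge b_2$ such that
\[
\binom{j-b_2+n-2}{n-2}(a+b_2\delta)>(c+c_0)j^{n-2}\qquad\text{for all }j\ge j_0 .
\]
Under the hypothesis of (b), the term $l=b_2$ cannot occur in \eqref{deficit}. So $l_1\le b_2$, and $H^0(\Fc_2(b_2))\ne0$.

\emph{Step 3: lifting.} Let $3\le i\le n$, and suppose that $H^0(\Fc_{i-1}(b_{i-1}))\neq0$ for a uniform constant $b_{i-1}$. Then $\Fc_{i-1}(b_{i-1})$ is the sheaf of an effective divisor of degree at most $a+\delta^2+b_{i-1}\delta$. Since $i-1\ge2$, Lemma \ref{bounded}(b) gives a uniform integer $M$ with $\sum_lh^1(\Fc_{i-1}(l))\le M$. The same lemma, applied to one effective twist of $\Fc_i$, shows that $H^1(\Fc_i(l))=0$ for $l\ll0$. By \eqref{restr},
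\[
h^1(\Fc_i(l))\le h^1(\Fc_i(l-1))+h^1(\Fc_{i-1}(l)),
\]
so $h^1(\Fc_i(l))\le M$ for all $l$. Put $b_i=b_{i-1}+M$. Then $h^0(\Fc_{i-1}(b_i))\ge h^0(\Oc_{W_{i-1}}(M))\ge M+1$, and
\[
h^0(\Fc_i(b_i))\ge h^0(\Fc_{i-1}(b_i))-h^1(\Fc_i(b_i-1))\ge1 .
\]
By induction, (b) holds with $b=b_n$.
\end{proof}

\begin{cor}\label{upper}
Fix $s$. Let $W\subseteq Y$ have dimension $n\ge2$ and degree at most $s$, and let $E$ be an effective divisor on $\tW$ of degree at most $m$. Then, uniformly in $W$ and $E$,
\[
t(\nu_*E)\le\frac{m^n}{n!\,(\deg W)^{n-1}}+O(m^{n-1}).
\]
\end{cor}

\begin{proof}
Take $L=eA$ as in Lemma \ref{bounded}(a), and put $j=\lceil m/(e\deg W)\rceil$. The divisor $E-jL$ has degree at most $0$, so its sheaf has $\kappa\le1$. Apply Proposition \ref{stability}(a) with $\delta=e^n\deg W$, and then Lemma \ref{tau}(b) and (c).
\end{proof}

\section{Asymptotics of the Density}\label{secasy}

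\subsection{Subvarieties with many parameters}
For a subvariety $V\subseteq\PP^N$ with homogeneous ideal $I_V$, let $\HF_V(a)$ be the codimension of $(I_V)_a$ in the space of forms of degree $a$. If $\dim V=r$, Chardin's bound \cite{Cha} states that
\begin{equation}\label{chardin}
\HF_V(a)\le\deg V\cdot\binom{a+r}{r}.
\end{equation}
If $\dim W=r+1$, $\deg W\ge s$ and $a\ge s$, then
\begin{equation}\label{sombra}
\HF_W(a)\ge\binom{a+r+2}{r+2}-\binom{a-s+r+2}{r+2}\ge s\binom{a-s+r+2}{r+1}.
\end{equation}
This is Sombra's bound \cite{Som}. It follows by projecting $W$ finitely and birationally onto a hypersurface in $\PP^{r+2}$.

\begin{prop}\label{large}
Let $0<r<d$ and $\varepsilon>0$. There is $s$ such that the following holds for $m\gg0$. Every $r$-dimensional subvariety $V\subset Y$ with $\deg V\le m$ and $t(V)\ge\varepsilon m^{r+1}$ has the form $\nu_*E$, where $W\subseteq Y$ has dimension $r+1$ and degree at most $s$, and $E$ is a prime divisor on $\tW$. If $V$ is inert, so is $W$.
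\end{prop}

\begin{proof}
After changing $\varepsilon$, we may assume that $A$ is very ample and embeds $Y$ in $\PP^N$. Choose $s$ with $N(2r+3)^r<\varepsilon s^r$, and put $a=\lceil2(r+1)m/s\rceil$. Let $B$ be the common zero locus of $(I_V)_a$. For $m\gg0$, the variety $Y$ is cut out by forms of degree $a$, so $V\subseteq B\subseteq Y$.

There are $\HF_V(a)$ points of $V$ such that $(I_V)_a$ is exactly the space of forms of degree $a$ vanishing at them. The components of $B$ are defined over the algebraic closure of the field generated by these points. If $V$ were such a component, then \eqref{chardin} would give, for $m\ge2s$,
\[
t(V)\le N\cdot\HF_V(a)\le Nm(a+1)^r\le N(2r+3)^r\,\frac{m^{r+1}}{s^r}<\varepsilon m^{r+1}.
\]
So $V$ is not a component of $B$, and there is a subvariety $W$ of dimension $r+1$ with $V\subset W\subseteq B$. It satisfies $(I_W)_a=(I_V)_a$. If $\deg W\ge s$, then \eqref{chardin} and \eqref{sombra} give
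\[
s\binom{a-s+r+2}{r+1}\le m\binom{a+r}{r}.
\]
This is false for $m\gg0$, since the quotient of the left side by the right side tends to~$2$. Hence $\deg W<s$.

Finally, $t$ is bounded on subvarieties of bounded degree, so $\deg V>m_s$ for $m\gg0$. Lemmas \ref{bezout} and \ref{ascend} finish the proof.
\end{proof}

\subsection{Polynomial behaviour}
For $W\subseteq Y$ and $\beta\in\Cl(\tW)$, define the polynomial
\[
P_{W,\beta}(j)=\tau(W,\beta)+\chi(\tW,\beta+jA)-1 .
\]

\begin{prop}\label{poly}
Let $\Sigma$ be any nonempty set of pairs $(W,\beta)$ with $W\subseteq Y$ inert and $\beta\in\Cl(\tW)$. Assume that all $W$ have the same dimension $n\ge2$ and the same degree, and that the degrees of the $\beta$ are bounded above. Let $\Vc_j$ be the set of exact subvarieties of the form $\nu_*E$, with $(W,\beta)\in\Sigma$ and $E\in|\beta+jA|$. Then there is one pair $(W_*,\beta_*)\in\Sigma$ such that
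\[
\dim\Vc_j=P_{W_*,\beta_*}(j)\qquad\text{for all }j\gg0 .
\]
\end{prop}

\begin{proof}
Fix a pair $(W,\beta)\in\Sigma$. For $j\gg0$, the generic member $E$ of $|\beta+jA|$ gives an element $\nu_*E$ of $\Vc_j$, by Lemma \ref{bertini}. By Lemma \ref{bezout}, equality holds for it in Lemma \ref{tau}(b). With Serre vanishing, we get
\begin{equation}\label{lower}
\dim\Vc_j\ge P_{W,\beta}(j)\qquad\text{for }j\gg0,
\end{equation}
where the threshold depends on the pair.

For the upper bound, choose $e$ such that $L=eA$ is very ample on all $\tW$, and fix $0\le i<e$. To each pair attach the sheaf $\Fc=\Oc_{\tW}(\beta+iA)$. The integers $\kappa(\Fc)$ are bounded above; let $a$ be their maximum. Applying \eqref{lower} and \eqref{chiPhi} to one pair that attains it gives
\[
\dim\Vc_{i+ej}\ge\Phi_a(j)-O(j^{n-2}).
\]
For each large $j$, choose a pair $(W,\beta)$ that yields a member of $\Vc_{i+ej}$ with maximal~$t$. By Lemma \ref{tau}(b),
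\begin{equation}\label{best}
\dim\Vc_{i+ej}\le\tau(W,\beta)+h^0(\Fc(j))-1 .
\end{equation}
Since $\tau$ is bounded on $\Sigma$, we get $h^0(\Fc(j))\ge\Phi_a(j)-cj^{n-2}$ with $c$ independent of $j$. By Proposition \ref{stability}(b), there is a fixed $b$ such that for $j\gg0$ the chosen pair lies in
\[
\Sigma_i=\{(W,\beta)\in\Sigma\mid H^0(\Fc(b))\ne0\}.
\]
For pairs in $\Sigma_i$, the sheaves $\Fc(b)$ come from effective divisors of bounded degree. By Lemma \ref{bounded}(b) and Lemma \ref{tau}(c), only finitely many polynomials $P_{W,\beta}$ arise from $\Sigma_i$. Also, for $j$ beyond a uniform bound, the right side of \eqref{best} equals $P_{W,\beta}(i+ej)$.

Now choose $(W_*,\beta_*)$ in $\Sigma_0\cup\dots\cup\Sigma_{e-1}$ whose polynomial is eventually the largest. We have shown that $\dim\Vc_j\le P_{W_*,\beta_*}(j)$ for all $j\gg0$. The opposite inequality is \eqref{lower}.
\end{proof}

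\subsection{Proof of the density theorems}

\begin{proof}[Proof of Theorem \ref{main1}]
The first assertion is Lemma \ref{exact}(b). Write $\delta=\delta_\Cc$, fix $0\le i<\delta$, and let $m=i+j\delta$. Let $\Sigma$ be the set of all pairs $(W,\beta)$ with $W$ inert of dimension $r+1$ and degree $\delta$, and with $\deg\beta\le i$. It is nonempty, since $\beta=0$ is allowed. The members of $\Vc_j$ have degree at most $m$. By Lemma \ref{exact}(a), Proposition \ref{poly} and \eqref{RR},
\begin{equation}\label{lowerD}
\dim\bD^\Cc_{r,m}\ge\dim\Vc_j=\frac{m^{r+1}}{(r+1)!\,\delta^r}+O(m^r),
\end{equation}
and $\dim\Vc_j$ is a polynomial in $j$ for $j\gg0$. It remains to show that the inequality is an equality for $j\gg0$.

Choose an exact $r$-dimensional $V\subset Y$ with $\deg V\le m$ and $t(V)=\dim\bD^\Cc_{r,m}$. By \eqref{lowerD} and Proposition \ref{large}, $V=\nu_*E$ for a divisor $E$ on $\tW$, where $W$ is inert of dimension $r+1$ and its degree is bounded independently of $m$. By minimality, $\deg W\ge\delta$. If $\deg W\ge\delta+1$, then Corollary \ref{upper} contradicts \eqref{lowerD} for $m\gg0$. So $\deg W=\delta$. Then $E-jA$ has degree at most $i$, and $V\in\Vc_j$, as required.

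The assertion on $\bP_{r,m}$ is the case of the trivial cover $X\to X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Here $X$ and $Y$ are normal. Since $f_*A=qD_0$, the condition on the class of $D+mD_0$ depends only on $m$ modulo $q$. If it fails, then $\bD^\Cc_{D+mD_0}$ has no $k$-point by Lemma \ref{exact}(a), and so is empty.

Suppose that it holds for $m=i+qj$, with $i$ fixed. Let $\Sigma$ be the nonempty set of pairs $(Y,\beta)$ with $f_*\beta\sim D+iD_0$. By Lemma \ref{exact}(a), $\dim\bD^\Cc_{D+mD_0}=\dim\Vc_j$. The projection formula gives
\[
A^d=qD_0^d,\qquad \beta\cdot A^{d-1}=(D+iD_0)\cdot D_0^{d-1},\qquad K_Y\cdot A^{d-1}=(qK_X+\mathfrak d)\cdot D_0^{d-1}.
\]
In particular all $\beta$ have the same degree. By Proposition \ref{poly} and \eqref{RR}, $\dim\Vc_j$ is eventually a polynomial of the form
\[
\frac{qD_0^d}{d!}j^d+\frac{(2D+2iD_0-qK_X-\mathfrak d)\cdot D_0^{d-1}}{2\,(d-1)!}j^{d-1}+O(j^{d-2}).
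\]
When we substitute $j=(m-i)/q$, the contributions of $i$ to the coefficient of $m^{d-1}$ cancel, and the stated expansion results. For the trivial cover it reads
\[
\dim\bP_{mD_0}=\frac{D_0^d}{d!}m^d-\frac{K_X\cdot D_0^{d-1}}{2\,(d-1)!}m^{d-1}+O(m^{d-2}).
\]
If the class of $D_0$ lies in $f_*\Cl(Y)$, division gives the last formula of the theorem. If not, $\bD^\Cc_{mD_0}$ is empty whenever $m\equiv1\pmod q$, and \eqref{holschbach} fails.
\end{proof}

\section{Modifications and Examples}\label{secmod}

\subsection{Big divisors}
For an effective Weil divisor $E$ on a normal projective variety of dimension $n$, put $\vol(E)=\limsup_j n!\,h^0(jE)/j^n$. The divisor is \emph{big} if $\vol(E)>0$. We use the following standard facts about big effective divisors; see \cite[\S2]{LM}, and \cite{FKL}, \cite[\S3]{Cut} for the Weil case.
\begin{enumerate}[(i)]
\item The limit superior is a limit, and $|jE|$ defines a birational map for $j\gg0$.
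\item The Okounkov body of $E$, for any admissible flag, has Euclidean volume $\vol(E)/n!$.
\item The function $\vol^{1/n}$ is superadditive. Pull-back by a finite surjective morphism of normal varieties multiplies the volume by the degree.
\end{enumerate}
The next estimate is of the type proved by Yuan and Zhang \cite{YZ} for line bundles.

\begin{lemma}\label{lattice}
Let $W$ be normal and projective of dimension $n\geq2$, let $L$ be very ample, and let $E$ be effective with $E\cdot L^{n-1}\le m$. Then
\[
h^0(E)\le\frac{\vol(E)}{n!}+n(m+1)^{n-1}.
\]
\end{lemma}

\begin{proof}
Complete the flag of Section \ref{secsec} by a point of $W_1$. The vectors of successive vanishing orders of nonzero sections of $\Oc(E)$ form a set of exactly $h^0(E)$ points of $\Z^n$ \cite[\S1]{LM}. Each order is a multiplicity in an effective divisor of degree at most $m$ on some $W_i$. So the convex hull $\Delta$ of these points lies in $[0,m]^n$. By monotonicity of mixed volumes,
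\[
h^0(E)\le\vol_{\mathbb R^n}(\Delta+[0,1]^n)\le\vol_{\mathbb R^n}(\Delta)+(m+1)^n-m^n .
\]
If $\Delta$ has volume zero, we are done. Otherwise, products of sections show that $E$ is big. Since $\Delta$ lies in the Okounkov body of $E$, the claim follows from (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
We may assume that $D$ is effective. By (i) and Lemma \ref{bertini} for the trivial cover, $\dim\bP_{mD}=h^0(mD)-1$ for $m\gg0$. This is asymptotic to $\vol(D)m^d/d!$. Lemma \ref{bertini} also applies to $|jf^*D|$ for $j\gg0$. So for $m=qj$,
\[
\dim\bD^\Cc_{mD}\ge h^0(jf^*D)-1=\frac{\vol(D)}{q^{d-1}}\frac{m^d}{d!}+o(m^d).
\]
Conversely, let $m$ be arbitrary and let $E$ be an exact divisor on $Y$ with $f_*E\sim mD$. We argue as in \cite[Proposition 4.4]{Hol}. We have $\sum_{\sigma\in G/H}\sigma h^*E\sim mg^*D$, so by (iii)
\[
q\,\bigl(\#H\cdot\vol(E)\bigr)^{1/d}\le m\,\bigl(\#G\cdot\vol(D)\bigr)^{1/d}.
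\]
(This is trivial if $E$ is not big.) Thus $\vol(E)\le q^{1-d}m^d\vol(D)$. Since $\deg E=O(m)$, Lemmas \ref{tau} and \ref{lattice} give $t(E)\le q^{1-d}\vol(D)m^d/d!+O(m^{d-1})$, uniformly in $E$. This is the required upper bound.
\end{proof}

\subsection{Numerical classes}
Subvarieties can also be sorted by numerical class. Let $0<r<d$; no normality is assumed. For a numerical class $\alpha$ of $r$-cycles on $X$, let $\bD^\Cc_\alpha$ be the locus of subvarieties of class $\alpha$ with decomposition class $\Cc$. The following formula is a quantitative analogue, for prime cycles, of Lehmann's criterion for growth of order $m^{r+1}$ \cite{Leh}.

\begin{theo}\label{numclass}
We have
\[
\limsup_{m\to\infty}\frac{\dim\bD^\Cc_{m\alpha}}{m^{r+1}/(r+1)!}=\sup\frac{\vol(E)}{l^{r+1}} .
\]
The supremum is over $l\ge1$, inert $W\subseteq Y$ of dimension $r+1$, and big effective divisors $E$ on $\tW$ such that $|E|$ has no fixed component and $f_*\nu_*E$ has class $l\alpha$. It is taken to be $0$ if there are none.
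\end{theo}

\begin{proof}
For such $(l,W,E)$ and $j\gg0$, Lemmas \ref{bertini}, \ref{bezout} and \ref{tau} give $\dim\bD^\Cc_{jl\alpha}\ge h^0(jE)-1$. This proves that the left side is at least the right side.

For the converse, suppose that the left side is positive. For $m$ in a sequence realizing it, choose an exact $V$ with $f(V)$ of class $m\alpha$ and $t(V)=\dim\bD^\Cc_{m\alpha}$. By Proposition \ref{large}, $V=\nu_*E$ for a prime divisor $E$ on $\tW$, with $W$ inert of bounded degree. Lemmas \ref{bounded}(a), \ref{tau} and \ref{lattice} give
\[
t(V)\le h^0(E)+O(1)\le\frac{\vol(E)}{(r+1)!}+O(m^r).
\]
So for large $m$ in the sequence, $E$ is big and $h^0(E)\ge2$. As $E$ is prime, $|E|$ has no fixed component. Thus $(m,W,E)$ occurs in the supremum, and the claim follows.
\end{proof}

\subsection{Examples}
Assume that the characteristic is not $2$.

\begin{ex}\label{exdouble}
Let $X=\PP^d$, let $D_0$ be a hyperplane, and let $Z$ be the double cover $y^2=b(x_0,\dots,x_d)$, where $b$ is squarefree of degree $2e$. Take $H=1$ and $0<r\le d-2$. We have $\delta_X=1$. Also $\delta_\Cc=1$ if $b$ is a nonzero square on some linear subspace of dimension $r+1$, and $\delta_\Cc=2$ otherwise.

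Being a square on a given line imposes $e$ conditions on $b$, and lines depend on $2d-2$ parameters. So for general $b$ with $e>2d-2$, the split subvarieties have density $2^{-r}$. On the other hand, $b=x_0x_1+x_2^2$ is a square on a hyperplane, and the density is then $1$.
\end{ex}

\begin{ex}
In higher codimension the density also depends on $D_0$, and the full group need not have density one. Let $C'\to C$ be a nontrivial \'etale Galois cover of elliptic curves, and take $Z=\PP^2\times C'$, $X=\PP^2\times C$ and $r=1$. Let $D_0$ have degree $1$ on $\PP^2$ and degree $\mu\geq1$ on $C$. The fibres $\PP^2$ have degree $1$ and split completely. Any other surface has bidegree $(u,v)$ with $u\ge1$ and $v\ge0$, and hence has degree $2\mu u+v\ge2\mu$. Equality holds for the product of a line with $C$, whose preimage is irreducible. So completely split curves have density $1$, while curves with decomposition group $G$ have density $1/(2\mu)$.
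\end{ex}

\begin{ex}
Let $Z\to\PP^d$ be the double cover branched along a smooth quadric, let $D_0$ be a hyperplane, and take $H=1$. For $d=2$ we have $Z=\PP^1\times\PP^1$, and for $m\gg0$
\[
\dim\bD^\Cc_{mD_0}=\max_{u+v=m}(u+1)(v+1)-1=\lfloor m^2/4\rfloor+m .
\]
This is not a polynomial, so the passage to residue classes is necessary. The quotient by $\dim\bP_{mD_0}$ is $\frac12+\frac1{2m}+O(m^{-2})$, so the error term in Theorem \ref{main1} is optimal. For $d\ge3$, the group $\Cl(Z)$ is generated by $g^*D_0$. Split divisors then have even degree, and the limit \eqref{holschbach} does not exist.
\end{ex}

\end{document}
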